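\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Counting rich hyperplanes without partitioning space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a hyperplane \emph{$k$-rich} if it passes through at least $k$ points of a given set of $n$ points in $\R^d$. Pat\'akov\'a and Sharir proved that, for $d\ge3$ and $d\le\alpha<2d-1$, a sufficiently large multiple of $n^d/k^\alpha+n/k$ such hyperplanes forces $\Omega(k^{(2d-1-\alpha)/(d-1)})$ of the points onto one $(d-2)$-flat. Their argument rests on the simplicial partition theorem. We give a short, self-contained proof that uses only linear algebra and calculus: it compares the trace and the rank of a single symmetric matrix. The proof gives explicit constants, covers rich spheres and rich flats, and also works in $\mathbb C^d$.
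\end{abstract}

\section{Introduction}

Given a set $P$ of $n\ge1$ points in $\R^d$, we say that a hyperplane is \emph{$k$-rich} when at least $k$ points of $P$ lie on it. One way to obtain many $k$-rich hyperplanes is to put many points on a common $(d-2)$-flat. Afshani, in connection with algorithms for covering points by hyperplanes~\cite{ABDN}, asked whether an excess of rich hyperplanes always entails some concentration of this kind. Pat\'akov\'a and Sharir~\cite{PS} showed that it does. We give a new proof of their theorem, over its whole range of parameters and with the following constants.

\begin{theorem}\label{thm:main}
Fix integers $k\ge d\ge3$ and a real number $\alpha$ with $d\le\alpha<2d-1$, and put $c=(8d)^d$. If a set $P$ of $n$ points in $\R^d$ has at least $c(n^d/k^\alpha+n/k)$ hyperplanes that are $k$-rich, then at least $\frac14k^{(2d-1-\alpha)/(d-1)}$ points of $P$ lie on a single $(d-2)$-flat.
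\end{theorem}

Afshani's question is the case $\alpha=d+1$. Constructions in~\cite{PS} show that the bound is asymptotically tight for certain values of $k$, both in that case and for $\alpha=d=3$. The versions of the theorem for spheres and for flats, also due to~\cite{PS}, are derived in Sections~\ref{sec:spheres} and~\ref{sec:disc}.

The proof in~\cite{PS}, the only earlier one we know of, applies Matou\v{s}ek's simplicial partition theorem~\cite{Mat} in the dual space. It then uses the K\H{o}v\'ari--S\'os--Tur\'an bound in each simplex, treats lower-dimensional simplices separately, and optimizes the size of the partition in three regimes. The partition theorem is itself a substantial result, built on cuttings, a test-set lemma and iterative reweighting. The other standard routes to such bounds also decompose space, by random sampling~\cite{EGS} or by the polynomial ham sandwich theorem~\cite{KMS}. Our proof uses no decomposition and quotes no incidence bound. It consists of two elementary lemmas, both proved in full, and one application of the Cauchy--Schwarz inequality. For points and lines in the plane, algebraic proofs without decompositions were recently found by Lewko~\cite{Lew} and by Miao and Xie~\cite{MX}; see also the short proof in~\cite{Two}. We do not use these results.

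The individual tools are known. Lemma~\ref{l:poly} combines a weak form of Macaulay's bound on the growth of Hilbert functions~\cite{Mac} with Castelnuovo's classical device of restricting to a hyperplane. Lemma~\ref{l:gram} is a form of the theorem of Barthe~\cite{Bar} and Forster~\cite{For} on radial isotropic position (see also~\cite{AKS}); we prove it with Barthe's log-determinant and Edmonds's greedy basis~\cite{Edm}. Scaling followed by a trace--rank inequality was used for Sylvester--Gallai problems by Barak, Dvir, Wigderson and Yehudayoff~\cite{BDWY}, and Dvir and Gopi~\cite{DG} combined such rank bounds with the Veronese embedding to study rich lines. Isotropic position was applied to locally correctable codes in~\cite{DSW}. Closest to our final count are the arguments of de Borbon and Panov~\cite{dBP} and of Kroeker and Lund~\cite{KL}, which derive Hirzebruch-type inequalities from isotropic position and sums of squared inner products. Our contribution is to apply this kind of count to polynomials of high degree on a densest subset, where the density supplies both the isotropic position and the rank estimate.

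\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph*{Overview of the proof}
We view the rich hyperplanes as dual points, and measure a set of them by the number of conditions it imposes on polynomials of degree less than $D$. We pass to a subset $X$ with the largest number $t$ of points per condition. Since there are at most $D^d$ conditions altogether, it suffices to bound $t$. Each point of $P$ cuts out a hyperplane section of $X$. Lemma~\ref{l:poly} shows that these sections have small rank, and Lemma~\ref{l:gram} provides a Gram matrix for $X$ with unit diagonal and small entries elsewhere. A matrix of small rank cannot be close to the identity, and this gives the bound on $t$.

\medskip
Fix an integer $D\ge1$. For a finite set $Y\subset\R^d$, let $r(Y)$ be the dimension of the space of functions on $Y$ given by polynomials of degree less than $D$. Equivalently, if $v_x$ is the vector listing the values at $x$ of all monomials of degree less than $D$, then $r(Y)$ is the dimension of the span of $\{v_x:x\in Y\}$. For nonempty $Y$ we have $1\le r(Y)\le D^d$.

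\begin{lemma}\label{l:poly}
Let $X\subset\R^d$ be finite, and let $Z$ be the set of zeros in $X$ of a polynomial $L$ of degree at most one. Then
\[
r(Z)+r(X\setminus Z)\le\Bigl(1+\frac dD\Bigr)r(X).
\]
\end{lemma}

\begin{proof}
Let $W$ be the space of functions on $X$ given by polynomials of degree at most $D$, and consider the map that restricts them to $Z$. Its image has dimension at least $r(Z)$. Its kernel contains the functions $Lf$ with $\deg f<D$, and these form a space of dimension $r(X\setminus Z)$. Hence $r(Z)+r(X\setminus Z)\le\dim W$.

Order the monomials by degree, breaking ties lexicographically. Call a monomial \emph{standard} if, as a function on $X$, it is not a linear combination of earlier ones. There are $r(X)$ standard monomials of degree less than $D$, and $\dim W-r(X)$ of degree exactly $D$. The order is preserved under multiplication by a monomial, so multiples of nonstandard monomials are nonstandard. Thus, starting from a standard monomial of degree $D$, each of the $D$ ways of lowering one exponent by a positive amount yields a standard monomial of degree less than $D$. The result and the chosen variable determine the starting monomial. Therefore $D(\dim W-r(X))\le d\,r(X)$.
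\end{proof}

\paragraph*{Rescaling the vectors}
For a matrix $G$ with rows and columns indexed by $X$, and for $Y\subseteq X$, we write $G[Y]$ for the principal submatrix indexed by $Y$.

\begin{lemma}\label{l:gram}
Let $X\subset\R^d$ be a set of $m\ge1$ points, and put $t=m/r(X)$. Suppose that $r(Y)\ge|Y|/t$ for all $Y\subseteq X$. Then there is a real symmetric matrix $G$, indexed by $X$, such that
\[
G_{xx}=1\ \ (x\in X),\qquad \sum_{x,y\in X}G_{xy}^2=mt,\qquad \rank G[Y]\le r(Y)\ \ (Y\subseteq X).
\]
\end{lemma}

\begin{proof}
Identify the span of the vectors $v_x$, $x\in X$, with $\R^{r(X)}$. For $s\in\R^X$, let $A=A(s)$ be the matrix with columns $e^{s_x/2}v_x$, and define
\[
F(s)=\log\det(AA^{\top})-\frac1t\sum_{x\in X}s_x,
\qquad
\Pi(s)=A^{\top}(AA^{\top})^{-1}A.
\]
The matrix $\Pi(s)$ is an orthogonal projection of rank $r(X)$, so the squares of its entries add up to $r(X)=m/t$. Moreover, $\rank\Pi(s)[Y]\le r(Y)$, since the columns of $A$ indexed by $Y$ have rank $r(Y)$. As $AA^\top=\sum_xe^{s_x}v_xv_x^\top$, the formula for the derivative of a determinant gives
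\begin{equation}\label{eq:grad}
\partial F/\partial s_x=\Pi(s)_{xx}-1/t.
\end{equation}

We claim that $F$ is bounded below. Given $s$, label the points of $X$ by $1,\dots,m$ so that $s_1\ge\dots\ge s_m$. Let $B$ be the set of those $i$ for which $v_i$ is outside the span of $v_1,\dots,v_{i-1}$. Then $B$ indexes a basis, and it has exactly $r(\{1,\dots,j\})$ elements in $\{1,\dots,j\}$. Summation by parts, together with $r(X)=m/t$, gives
\[
\sum_{i\in B}s_i-\frac1t\sum_{i=1}^ms_i
=\sum_{j=1}^{m-1}\Bigl(r(\{1,\dots,j\})-\frac jt\Bigr)(s_j-s_{j+1})\ge0.
\]
Keeping only the term of $B$ in the Cauchy--Binet expansion of $\det(AA^\top)$, we get $F(s)\ge\log\bigl(\det(v_i:i\in B)^2\bigr)$. There are finitely many bases, so the claim follows.

For $\delta>0$, let $s$ minimize $F(s)+\delta\|s\|^2$. Then $\|\nabla F(s)\|^2=4\delta^2\|s\|^2\le4\delta\,(F(0)-\inf F)$. Let $\delta\to0$ along a sequence for which the bounded matrices $\Pi(s)$ converge, say to $\Pi$. By~\eqref{eq:grad}, every diagonal entry of $\Pi$ is $1/t$. The sum of squares and the upper bounds on ranks pass to the limit, so $G=t\,\Pi$ has the required properties.
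\end{proof}

\paragraph*{Counting the hyperplanes}
We can now prove, with explicit constants, the estimate to which the theorem is also reduced in~\cite{PS}.

\begin{proposition}\label{p:count}
Let $d\ge2$, $\ell\ge1$ and $k\ge4\ell$ be integers, and let $P$ be a set of $n$ points in $\R^d$. If $H$ is a finite set of $k$-rich hyperplanes, no two of which have more than $\ell$ points of $P$ in common, then
\begin{equation}\label{eq:count}
|H|\le(8d)^d\,\frac{\ell^{d-1}n^d}{k^{2d-1}}+4d\,\frac nk.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $H$ is nonempty, so $n\ge k$. Choose the origin off all the hyperplanes of $H$, and identify the hyperplane $\{p:\langle x,p\rangle=1\}$ with the point $x\in\R^d$. Set
\[
D=\lceil 4d\ell n/k^2\rceil .
\]
Choose a nonempty $X\subseteq H$ that maximizes $|X|/r(X)$. Let $t$ be this maximum, and let $m=|X|$. Then
\begin{equation}\label{eq:dense}
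r(X)=m/t,\qquad r(Y)\ge|Y|/t\quad\text{for all }Y\subseteq H,
\end{equation}
so Lemma~\ref{l:gram} provides a matrix $G$ for $X$.

For $p\in P$, let $X_p=\{x\in X:\langle x,p\rangle=1\}$ be the set of hyperplanes of $X$ through $p$, and let $I=\sum_p|X_p|\ge km$ be the number of incidences. Form the block-diagonal matrix
\[
M=\bigoplus_{p\in P}G[X_p].
\]
Its trace is $I$. Two distinct elements of $X$ occur together in at most $\ell$ blocks, so the sum of the squares of its entries satisfies
\[
\tr(M^2)\le I+\ell\sum_{x\ne y}G_{xy}^2\le I+\ell mt.
\]
By Lemma~\ref{l:poly} and~\eqref{eq:dense},
\[
\rank G[X_p]\le r(X_p)\le\Bigl(1+\frac dD\Bigr)\frac mt-\frac{m-|X_p|}t=\frac1t\Bigl(|X_p|+\frac{dm}D\Bigr),
\]
and hence $\rank M\le(I+dnm/D)/t$. The Cauchy--Schwarz inequality, applied to the nonzero eigenvalues of the symmetric matrix $M$, gives $(\tr M)^2\le\rank M\cdot\tr(M^2)$. Thus
\begin{equation}\label{eq:key}
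I^2\le\Bigl(I+\frac{dnm}D\Bigr)\Bigl(\frac It+\ell m\Bigr).
\end{equation}
Dividing by $I^2$ and using $I\ge km$, we obtain
\[
1\le\beta\Bigl(\frac1t+\frac\ell k\Bigr),\qquad\text{where }\ \beta=1+\frac{dn}{Dk}\le1+\frac k{4\ell}\le\frac k{2\ell}.
\]
It follows that $t\le2\beta$, and so $|H|\le t\,r(H)\le2\beta D^d$ by~\eqref{eq:dense}. If $D=1$, this is $2+2dn/k\le4dn/k$. If $D\ge2$, then $D\le8d\ell n/k^2$, and $2\beta D^d\le(k/\ell)(8d\ell n/k^2)^d$, which is the first term of~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell\ge1$ be the largest number of points of $P$ on a $(d-2)$-flat. If $\ell>k/4$ we are done, because $(2d-1-\alpha)/(d-1)\le1$. Otherwise, as two distinct hyperplanes share at most $\ell$ points of $P$, every finite set of $k$-rich hyperplanes satisfies~\eqref{eq:count}. The total number of $k$-rich hyperplanes therefore satisfies it too. Since $4d\le c=(8d)^d$, the hypothesis yields
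\[
c\Bigl(\frac{n^d}{k^\alpha}+\frac nk\Bigr)\le c\Bigl(\frac{\ell^{d-1}n^d}{k^{2d-1}}+\frac nk\Bigr),
\]
that is, $\ell\ge k^{(2d-1-\alpha)/(d-1)}$.
\end{proof}

\section{The case of spheres}\label{sec:spheres}

Richness of spheres and of flats is defined as for hyperplanes. The next result follows by the lifting used in~\cite{PS}.

\begin{theorem}\label{thm:spheres}
Fix integers $k>d\ge3$ and a real number $\alpha$ with $d+1\le\alpha<2d+1$, and put $c=(8d+8)^{d+1}$. If a set $P$ of $n$ points in $\R^d$ has at least $c(n^{d+1}/k^\alpha+n/k)$ spheres of dimension $d-1$ that are $k$-rich, then at least $\frac14k^{(2d+1-\alpha)/d}$ points of $P$ lie on a single $(d-2)$-sphere.
\end{theorem}

\begin{proof}
Let $\ell\ge1$ be the largest number of points of $P$ on a $(d-2)$-sphere. Two distinct $(d-1)$-spheres meet in a $(d-2)$-sphere, in one point, or not at all, so they share at most $\ell$ points of $P$. Under the map $p\mapsto(p,\|p\|^2)$, distinct spheres correspond to distinct hyperplanes of $\R^{d+1}$, with the same incidences. If $\ell>k/4$ we are done. Otherwise we apply Proposition~\ref{p:count} in dimension $d+1$, and conclude as in the proof of Theorem~\ref{thm:main}.
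\end{proof}

\section{Discussion}\label{sec:disc}

Flats of lower dimension are handled by projection, again following~\cite{PS}.

\begin{theorem}\label{thm:flats}
Fix integers $d\ge j\ge3$ and $k\ge j$ and a real number $\alpha$ with $j\le\alpha<2j-1$, and put $c=(8j)^j$. If a set $P$ of $n$ points in $\R^d$ has at least $c(n^j/k^\alpha+n/k)$ flats of dimension $j-1$ that are $k$-rich, then at least $\frac14k^{(2j-1-\alpha)/(j-1)}$ points of $P$ lie on a single $(j-2)$-flat.
\end{theorem}

\begin{proof}
Let $\ell\ge1$ be the largest number of points of $P$ on a $(j-2)$-flat, so that two distinct $(j-1)$-flats share at most $\ell$ points of $P$. Given finitely many $k$-rich $(j-1)$-flats, a generic linear map to $\R^j$ sends them to distinct hyperplanes, is injective on $P$, and creates no new incidences. If $\ell>k/4$ we are done. Otherwise we apply Proposition~\ref{p:count} in dimension $j$, and conclude as before.
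\end{proof}

When $D=1$ we have $X=H$ and $t=m$, and~\eqref{eq:key} is, up to a constant, the usual Cauchy--Schwarz count behind the K\H{o}v\'ari--S\'os--Tur\'an bound. Raising the degree thus does the work that the partition does in~\cite{PS}. Degenerate positions need no separate treatment, because Lemma~\ref{l:poly} holds for every finite set.

The argument never uses the fact that a hyperplane separates $\R^d$. Theorem~\ref{thm:main} and Proposition~\ref{p:count} therefore hold in $\mathbb C^d$ with the same constants. One keeps the pairing $\langle x,p\rangle$ bilinear, uses conjugate transposes and Hermitian matrices, and replaces squares of entries and determinants by squared absolute values. The case $d=2$, $\ell=1$ of the proposition is the Szemer\'edi--Trotter bound on rich lines, so the proof also gives that bound in the real and complex planes.

\end{document}
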